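\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},ref=(\roman*)}

\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bu}{\bm{u}}
\newcommand{\be}{\bm{e}}
\newcommand{\opt}{\textup{\textsc{opt}}}
\DeclareMathOperator{\ext}{ext}

\title{A short proof of stability for the Erd\H{o}s--Rothschild problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and a sequence $\bk=(k_1,\ldots,k_s)$, let $F(G;\bk)$ count the $s$-edge-colourings of $G$ in which no colour $c$ spans a copy of $K_{k_c}$. The Erd\H{o}s--Rothschild problem is to maximise this number over graphs of a given order. Pikhurko and Staden proved that, if $\bk$ has the so-called extension property, then a typical colouring of an almost extremal graph resembles a blow-up of an optimal solution to a finite optimisation problem.

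We give a short proof of their theorem in its full strength. In place of their forward and backward symmetrisation, we maximise a Lagrangian with a linear term added. This finds an optimal solution inside any almost optimal one, with almost every vertex attached to it optimally.
\end{abstract}

\section{Introduction}

Fix an integer $s\ge 2$ and a sequence $\bk=(k_1,\ldots,k_s)$ of integers with $k_1\ge\ldots\ge k_s\ge 3$. A \emph{colouring} of a graph $G$ is any map $\chi:E(G)\to[s]$, where $[s]:=\{1,\ldots,s\}$. It is \emph{valid} if the graph $\chi^{-1}(c)$ is $K_{k_c}$-free for each $c\in[s]$. Let $F(G;\bk)$ be the number of valid colourings of $G$, and let $F(n;\bk)$ be its largest value over graphs of order $n$. Logarithms are to the base $2$.

The study of $F(n;\bk)$ goes back to a question of Erd\H{o}s and Rothschild~\cite{ER}. Yuster~\cite{yuster} settled the case $\bk=(3,3)$. For large $n$, Alon, Balogh, Keevash and Sudakov~\cite{abks} showed that the Tur\'an graph with $k-1$ parts is extremal for $(k,k)$ and $(k,k,k)$, and that this fails with four or more colours. Further cases were treated by Pikhurko and Yilma~\cite{PY} and by Botler, Corsten, Dankovics, Frankl, H\`an, Jim\'enez and Skokan~\cite{botler}.

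For general $\bk$, Pikhurko, Staden and Yilma~\cite{psy} identified the limit of $\log F(n;\bk)/\binom n2$ with the value of an optimisation problem. Pikhurko and Staden~\cite{ps} then proved the corresponding stability theorem, and used it in~\cite{psexact} to obtain exact results. Gupta, Pehova, Powierski and Staden~\cite{gpps} have extended this framework to other forbidden colourings of cliques. The purpose of the present paper is to give a much simpler proof of the stability theorem of~\cite{ps}.

\subsection{An optimisation problem}

A \emph{colour pattern} on a finite set $V$ is a map $\phi:\binom V2\to 2^{[s]}$ such that, for each $c\in[s]$, the graph $\phi^{-1}(c):=\{xy: c\in\phi(xy)\}$ is $K_{k_c}$-free. Put $w_\phi(x,y):=\log|\phi(xy)|$ if $x\ne y$ and $\phi(xy)\neq\emptyset$, and $w_\phi(x,y):=0$ otherwise. For $\ba,\bb\in\mathbb R^V$, let
\[
\langle\ba,\bb\rangle_\phi:=\sum_{x,y\in V}\alpha_x\beta_y\,w_\phi(x,y)
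\qquad\text{and}\qquad
q(\phi,\ba):=\langle\ba,\ba\rangle_\phi .
\]
A \emph{weighting} of $V$ is a non-negative vector in $\mathbb R^V$ whose entries sum to $1$. We write $\bu$ for the uniform weighting and $\be_x$ for the weighting concentrated at $x$.

\medskip
\noindent\textbf{Problem $Q$.} \emph{Find the supremum $Q=Q(\bk)$ of $q(\phi,\ba)$ over all colour patterns $\phi$ and weightings $\ba$ on a common finite set.}
\medskip

A \emph{basic optimal solution} is a triple $(r,\phi^*,\ba^*)$, where $\phi^*$ is a colour pattern on $[r]$ with $|\phi^*(ij)|\ge2$ for all pairs $ij$, and $\ba^*$ is a weighting of $[r]$ with no zero entry, such that $q(\phi^*,\ba^*)=Q$. The set of these triples is denoted by $\opt^*(\bk)$. Our $Q(\bk)$ and $\opt^*(\bk)$ are those of~\cite{ps}, since the supremum does not change if every pair is required to have at least two colours (see~\cite{psy}, or Lemma~\ref{core} below).

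\subsection{The stability theorem}

The hypothesis of the theorem concerns the ways in which a vertex can be added to a basic optimal solution.

\begin{definition}[Clones and the extension property~\cite{ps}]\label{extprop}
An \emph{extension} of $(r,\phi^*,\ba^*)\in\opt^*(\bk)$ is a colour pattern $\phi$ on a set $V\supseteq[r]$ whose restriction to $[r]$ is $\phi^*$. The \emph{attachment} of a vertex $x\in V$ is
\[
\ext(x):=\sum_{i\in[r]}\alpha_i^*\,w_\phi(x,i).
\]
A vertex $x\in V\setminus[r]$ is a \emph{clone} of $i\in[r]$ if $|\phi(xi)|\le1$ and $\phi(xj)=\phi^*(ij)$ for all $j\in[r]\setminus\{i\}$. It is a \emph{strong clone} if also $\phi(xi)=\emptyset$. The sequence $\bk$ has the \emph{(strong) extension property} if, in every extension of every basic optimal solution, each $x\in V\setminus[r]$ with $\ext(x)=Q$ is a (strong) clone of some $i\in[r]$.
\end{definition}

In~\cite{ps} this is stated for $V=[r+1]$, which is equivalent because only the pairs inside $[r]\cup\{x\}$ matter.

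For disjoint non-empty vertex sets $X,Y$ of a graph $H$, let $d_H(X,Y):=e_H(X,Y)/(|X||Y|)$. The bipartite graph $H[X,Y]$ is \emph{$\delta$-regular} if $|d_H(A,B)-d_H(X,Y)|<\delta$ whenever $A\subseteq X$ and $B\subseteq Y$ satisfy $|A|\ge\delta|X|$ and $|B|\ge\delta|Y|$. It is \emph{$(\delta,d)$-regular} if also $|d_H(X,Y)-d|<\delta$. A graph $H$ is \emph{$\delta$-far from being $K_\ell$-free} if it cannot be made $K_\ell$-free by deleting fewer than $\delta|V(H)|^2$ edges.

\begin{theorem}[Pikhurko and Staden {\cite[Theorem~1.4]{ps}}]\label{main}
Let $\bk$ have the extension property. For every $\delta>0$ there are $\eps>0$ and $n_0\in\mathbb N$ with the following property. Let $G$ be a graph of order $n\ge n_0$ with
\[
\log F(G;\bk)\ge (Q-\eps)\binom n2 .
\]
Then each valid colouring $\chi$ of $G$, with at most $2^{-\eps n^2}F(G;\bk)$ exceptions, admits a triple $(r^*,\phi^*,\ba^*)\in\opt^*(\bk)$ and a partition $V(G)=Y_1\cup\ldots\cup Y_{r^*}$ satisfying the following.
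\begin{enumerate}
\item\label{maini} $\big||Y_i|-\alpha_i^*n\big|<1$ for each $i\in[r^*]$.
\item\label{mainii} Whenever $i\ne j$ and $c\in\phi^*(ij)$, the graph $\chi^{-1}(c)[Y_i,Y_j]$ is $(\delta,|\phi^*(ij)|^{-1})$-regular. Consequently $e_G(Y_i,Y_j)\ge(1-s\delta)|Y_i||Y_j|$.
\item\label{mainiii} If more than $\delta n^2$ edges of $G$ lie inside the parts $Y_i$, then
\begin{itemize}
\item $\bk$ does not have the strong extension property;
\item at most $\delta n^2$ of these edges have a colour other than $1$;
\item $\ell_1+\ldots+\ell_{r^*}\le k_1-1$ for all positive integers $\ell_1,\ldots,\ell_{r^*}$ such that each $G[Y_i]$ is $\delta$-far from being $K_{\ell_i}$-free.
\end{itemize}
\end{enumerate}
\end{theorem}

The only results that we use without proof are Ramsey's theorem, the regularity and embedding lemmas, and Hoeffding's inequality.

\subsection{A sketch of the proof}

The main task is to describe a colour pattern $\phi$ on many vertices for which $q(\phi,\bu)$ is close to $Q$. In~\cite{ps}, $\phi$ is symmetrised in the manner of Zykov~\cite{zykov} until it becomes a blow-up of a small pattern. The process is then reversed one vertex at a time, while a partition and an exceptional set are kept up to date. This needs several robust forms of the extension property. General methods for deducing stability from symmetrisation are developed in~\cite{lpss,lmr}.

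We leave $\phi$ unchanged, and choose a weighting $\bb$ that maximises
\[
\langle\bb,\bb\rangle_\phi+\langle\bu,\bb\rangle_\phi .
\]
The second term is linear in $\bb$, so the weight-shifting argument of Motzkin and Straus~\cite{ms} still applies, and we may take $\bb$ to have bounded support. A short calculation shows that both terms are at least $Q-o(1)$. The first bound says that, in the limit, $\bb$ picks out a basic optimal solution inside $\phi$. The second says that the average attachment to this solution is $Q-o(1)$. No attachment exceeds $Q$ and only finitely many values are possible, so almost all attachments are exactly $Q$. The extension property now applies just as it is defined: almost every vertex is a clone, and this gives the partition.

To pass to graphs, we cover the valid colourings of $G$ by $2^{o(n^2)}$ product sets, each described by a colour pattern on $V(G)$ itself. In a product set the edges are coloured independently, so~\ref{mainii} follows from a concentration inequality, while~\ref{mainiii} can be read off from the pattern.

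Several ingredients have precedents. F\"uredi and Maleki~\cite{fm} used weight shifting to control several quantities at once. Sorting vertices by their neighbourhoods in a fixed clique is a classical route to stability for Tur\'an's theorem (see~\cite[Section~4.2]{ks}), and Lemma~\ref{core} may be seen as a weighted relative of results on cliques with large degree sum~\cite{bn}. The facts in Section~\ref{secopt} appear in a different form in~\cite[Section~2]{ps}, and that paper also uses compactness and binomial tail bounds. The covering argument is the standard one of~\cite{efr,abks}, and our product sets are templates in the sense of~\cite{fou}.

\subsection{Organisation}

Section~\ref{secopt} contains two lemmas on basic optimal solutions. Almost optimal patterns are described in Section~\ref{secstab}, and Theorem~\ref{main} is deduced in Section~\ref{secgraphs}. Section~\ref{secconc} has some closing remarks.

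\section{Optimal solutions of Problem \texorpdfstring{$Q$}{Q}}\label{secopt}

Throughout this section, $\phi$ is an extension of $(r,\phi^*,\ba^*)\in\opt^*(\bk)$ to a set $V$.

\begin{lemma}\label{attach}
Every $x\in V$ satisfies $\ext(x)\le Q$, with equality if $x\in[r]$.
\end{lemma}

\begin{proof}
For $0<t<1$ we have
\[
Q\ge q\big(\phi,(1-t)\ba^*+t\be_x\big)=(1-t)^2Q+2t(1-t)\ext(x).
\]
Thus $2(1-t)\ext(x)\le(2-t)Q$, and letting $t\to0$ gives the inequality. Equality holds on $[r]$ because $\sum_{i\in[r]}\alpha_i^*\ext(i)=Q$ and every $\alpha_i^*$ is positive.
\end{proof}

\begin{lemma}\label{clones}
Let $x,y\in V\setminus[r]$ be distinct vertices which are clones of $i$ and $j$ respectively.
\begin{enumerate}
\item\label{clonesi} If $i\ne j$, then $\phi(xy)\subseteq\phi^*(ij)$.
\item\label{clonesii} If $i=j$ and $\phi(xy)\ne\emptyset$, then $\phi(xy)=\{1\}$, the graph $(\phi^*)^{-1}(1)$ is complete, and $\bk$ does not have the strong extension property.
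\end{enumerate}
\end{lemma}

\begin{proof}
Let $c\in\phi(xy)$, and let $J$ be the graph $(\phi^*)^{-1}(c)$ on $[r]$. Adding $c$ to a further pair would increase $q(\phi^*,\ba^*)$, so $J$ is maximally $K_{k_c}$-free.

\ref{clonesi} Replacing $i$ by $x$ and $j$ by $y$ embeds $J+ij$ in $\phi^{-1}(c)$. So $J+ij$ is $K_{k_c}$-free, and $ij\in J$ by maximality.

\ref{clonesii} The vertex $i$ lies in no $K_{k_c-1}$ of $J$, as otherwise replacing $i$ by both $x$ and $y$ would give a $K_{k_c}$ in $\phi^{-1}(c)$. By maximality, each end of a non-edge of $J$ does lie in a $K_{k_c-1}$. Hence $i$ is adjacent in $J$ to all other vertices. It follows that $J$ has no $K_{k_c-1}$ at all, since adding $i$ to one would give a $K_{k_c}$. So $J$ has no non-edges, and $r\le k_c-2$.

Let $W:=([r]\setminus\{i\})\cup\{x,y\}$. As $|W|<k_c\le k_1$, the restriction of $\phi$ to $W$ remains a colour pattern when we add colour $1$ to $\phi(xy)$. Sharing the weight $\alpha_i^*$ equally between $x$ and $y$, we obtain
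\[
Q\ge Q+\tfrac12(\alpha_i^*)^2\log|\phi(xy)\cup\{1\}|.
\]
Therefore $\phi(xy)=\{1\}$, and the complete graph $J$ is $(\phi^*)^{-1}(1)$.

Finally, if $x$ is renamed $i$, then the restriction of $\phi$ to $W$ is an extension of $(r,\phi^*,\ba^*)$ by the vertex $y$. Here $y$ has the same attachment as $i$, which is $Q$ by Lemma~\ref{attach}. Every pair of $W$ at $y$ has a colour, so $y$ is not a strong clone of any vertex.
\end{proof}

\section{Stability of optimal solutions}\label{secstab}

The next lemma is the key step.

\begin{lemma}\label{core}
Let $\phi$ be a colour pattern on $V$ with $q(\phi,\bu)\ge Q-\eps$. Then there is a weighting $\bb$ of $V$ such that $|\phi(xy)|\ge2$ for all distinct $x,y$ in its support, and
\[
q(\phi,\bb)\ge Q-5\eps,\qquad \langle\bu,\bb\rangle_\phi\ge Q-2\eps .
\]
\end{lemma}

\begin{proof}
Among the weightings that maximise $f(\bb):=q(\phi,\bb)+\langle\bu,\bb\rangle_\phi$, choose $\bb$ with smallest support. Suppose that distinct $x,y$ in the support have $|\phi(xy)|\le1$. The coefficient of $t^2$ in $f(\bb+t(\be_x-\be_y))$ is $-2w_\phi(x,y)=0$, so this function of $t\in[-\beta_x,\beta_y]$ is affine. It has a maximum at the interior point $0$, so it is constant. Taking $t=\beta_y$ gives a maximiser with smaller support, a contradiction.

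We have $f(\bb)\ge f(\bu)\ge2(Q-\eps)$. Since $q(\phi,\bb)\le Q$, this gives $\langle\bu,\bb\rangle_\phi\ge Q-2\eps$. Since $(\bu+\bb)/2$ is a weighting, we also have
\[
4Q\ge\langle\bu+\bb,\bu+\bb\rangle_\phi=q(\phi,\bu)+2f(\bb)-q(\phi,\bb)\ge5(Q-\eps)-q(\phi,\bb),
\]
that is, $q(\phi,\bb)\ge Q-5\eps$.
\end{proof}

We now deduce our counterpart of~\cite[Lemma~3.1]{ps}. It is convenient to state it for a sequence of patterns, whose index we suppress; asymptotic notation refers to this sequence. Given a partition, we call a pair of vertices \emph{inner} if it lies within a part, and \emph{crossing} otherwise.

\begin{lemma}[Stability of optimal solutions]\label{stab}
Let $\bk$ have the extension property. Consider a sequence of colour patterns $\phi$ on sets $V$ of size $n\to\infty$ such that $q(\phi,\bu)\to Q$. Then, along a subsequence, there are a fixed $(r^*,\phi^*,\ba^*)\in\opt^*(\bk)$ and partitions $V=Y_1\cup\ldots\cup Y_{r^*}$ with $\big||Y_i|-\alpha_i^*n\big|<1$ for all $i$, such that the following hold.
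\begin{enumerate}
\item\label{stabi} For $i\neq j$, all but $o(n^2)$ pairs $xy$ with $x\in Y_i$ and $y\in Y_j$ have $\phi(xy)=\phi^*(ij)$.
\item\label{stabii} All but $o(n^2)$ inner pairs $xy$ have $\phi(xy)\subseteq\{1\}$.
\item\label{stabiii} Either all but $o(n^2)$ inner pairs $xy$ have $\phi(xy)=\emptyset$, or else $(\phi^*)^{-1}(1)$ is complete and $\bk$ does not have the strong extension property.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{core} to each $\phi$, with $\eps:=Q-q(\phi,\bu)$, and label the vertices so that the support of $\bb$ is $[t]$. Every pair in $[t]$ has a colour, so $t$ is bounded by Ramsey's theorem. Passing to a subsequence, we may assume that $t$ and the restriction of $\phi$ to $[t]$ are fixed, and that $\bb$ tends to a weighting $\bm b$ of $[t]$. Relabel so that the support of $\bm b$ is $[r]$, and let $\psi$ be the restriction of $\phi$ to $[r]$. Then $q(\psi,\bm b)=\lim q(\phi,\bb)=Q$. So $(r,\psi,\bm b)\in\opt^*(\bk)$, and every $\phi$ in the sequence is an extension of this one solution.

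The average attachment to it is
\[
\frac1n\sum_{x\in V}\ext(x)=\langle\bu,\bm b\rangle_\phi=\langle\bu,\bb\rangle_\phi+o(1)\ge Q-o(1).
\]
Each $\ext(x)$ is at most $Q$ by Lemma~\ref{attach}, and lies in the fixed finite set $\{\sum_{i\in[r]}b_i\log a_i: a_1,\ldots,a_r\in[s]\}$. Hence $\ext(x)=Q$ for all but $o(n)$ vertices $x$. By the extension property, there are disjoint sets $X_1,\ldots,X_r\subseteq V\setminus[r]$, covering all but $o(n)$ vertices, such that $X_i$ consists of clones of $i$. Passing to a subsequence again, we may assume that $|X_i|/n\to\alpha_i$ for some weighting $\ba$ of $[r]$.

By Lemma~\ref{clones}, we have $\phi(xy)\subseteq\{1\}$ inside each $X_i$, and $\phi(xy)\subseteq\psi(ij)$ for $x\in X_i$ and $y\in X_j$ with $i\ne j$. Let $N$ be the number of pairs for which the latter inclusion is strict. As $2\le|\psi(ij)|\le s$, each such pair has $w_\phi(x,y)\le w_\psi(i,j)-\log\frac{s}{s-1}$. Thus
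\[
Q-o(1)=q(\phi,\bu)\le q(\psi,\ba)-\frac{2N}{n^2}\log\frac s{s-1}+o(1).
\]
Since $q(\psi,\ba)\le Q$, we conclude that $q(\psi,\ba)=Q$ and $N=o(n^2)$.

Discard the indices $i$ with $\alpha_i=0$ and renumber the rest. This turns $(r,\psi,\ba)$ into a triple $(r^*,\phi^*,\ba^*)\in\opt^*(\bk)$, and $|X_i|=\alpha_i^*n+o(n)$ for $i\in[r^*]$. Round each $\alpha_i^*n$ up or down so that the sum is still $n$, and choose a partition $Y_1\cup\ldots\cup Y_{r^*}$ of $V$ with these sizes and with $|X_i\triangle Y_i|=o(n)$. Then~\ref{stabi} and~\ref{stabii} hold. If no pair inside any $X_i$ has a colour, for any term of the sequence, then the first alternative of~\ref{stabiii} holds. Otherwise Lemma~\ref{clones}\ref{clonesii} gives the second, because $\phi^*$ is a restriction of $\psi$.
\end{proof}

\section{Stability of asymptotically extremal graphs}\label{secgraphs}

\subsection{Tools for large graphs}

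We need three standard results. The first is due to Szemer\'edi~\cite{reg}, and the first two can be found in~\cite{komsim}.

\begin{theorem}[Regularity lemma]\label{regularity}
For every $\eta>0$ there is $M\in\mathbb N$ such that the vertex set of any graph of order at least $M$ can be partitioned into $p$ parts, where $1/\eta\le p\le M$, so that the part sizes differ by at most one and at most $\eta p^2$ pairs of parts fail to be $\eta$-regular.
\end{theorem}

\begin{lemma}[Embedding lemma]\label{embed}
Given $\gamma>0$ and $k\ge2$, the following holds for all sufficiently small $\eta>0$. If a graph has $k$ disjoint and sufficiently large vertex sets, every two of which form an $\eta$-regular pair of density at least $\gamma$, then it contains $K_k$.
\end{lemma}

\begin{lemma}[Hoeffding's inequality~\cite{hoeffding}]\label{hoeff}
The mean of $N$ independent random variables with values in $\{0,1\}$ differs from its expectation by at least $t>0$ with probability at most $2\exp(-2t^2N)$.
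\end{lemma}

\subsection{Preparation for the proof}

Let $\phi$ be a colour pattern on the vertex set of an $n$-vertex graph $G$, taking the value $\emptyset$ on all non-edges. Call an edge $e$ of $G$ \emph{frozen} if $\phi(e)=\emptyset$, and prescribe a colour for each frozen edge. The resulting \emph{box} $\Pi$ is the set of all colourings $\chi$ of $G$, valid or not, which give the frozen edges their prescribed colours and satisfy $\chi(e)\in\phi(e)$ on all other edges. By the definition of $q$,
\begin{equation}\label{boxsize}
\log|\Pi|=q(\phi,\bu)\,n^2/2\le Qn^2/2 .
\end{equation}

\begin{lemma}\label{cover}
For every $\xi>0$ there is $n_1(\xi)$ such that the valid colourings of any graph $G$ of order $n\ge n_1(\xi)$ can be covered by at most $2^{\xi n^2}$ boxes, each with at most $\xi n^2$ frozen edges.
\end{lemma}

\begin{proof}
Choose $\gamma>0$ so small that $7s\gamma\le\xi$ and
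\begin{equation}\label{entropy}
\sum_{j\le 7s\gamma n^2}\binom{n^2}{j}s^j\le 2^{\xi n^2/2}\quad\text{for all }n.
\end{equation}
Choose $\eta\le\gamma$ so that Lemma~\ref{embed} applies with $\gamma$ and each $k_c$, let $M$ be given by Theorem~\ref{regularity}, and let $n$ be large.

Let $\chi$ be a valid colouring. For each colour $c$, apply Theorem~\ref{regularity} to the graph $\chi^{-1}(c)$ on $V(G)$. Let $H_c$ consist of all edges of $G$, of any colour, that join two parts forming an $\eta$-regular pair of density at least $\gamma$ in $\chi^{-1}(c)$. Then $H_c$ is $K_{k_c}$-free, as otherwise Lemma~\ref{embed} would give a $K_{k_c}$ in $\chi^{-1}(c)$. An edge of colour $c$ outside $H_c$ lies within a part, in an irregular pair or in a sparse pair. If there are $p$ parts, then each has size at most $2n/p$, so the number of such edges is at most
\[
\Big(\frac p2+\eta p^2\Big)\Big(\frac{2n}p\Big)^2+\gamma\binom n2\le7\gamma n^2 .
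\]
Set $\phi(e):=\{c:e\in H_c\}$ for each edge $e$ with $e\in H_{\chi(e)}$, and $\phi(e):=\emptyset$ for all other pairs. This is a colour pattern with at most $7s\gamma n^2$ frozen edges. Prescribing their colours according to $\chi$ gives a box containing $\chi$.

The box is determined by $H_1,\ldots,H_s$ and the coloured set of frozen edges. Each $H_c$ is determined by a partition and a set of pairs of its parts. By~\eqref{entropy}, the number of boxes that arise is at most $(M^n2^{M^2})^s\cdot2^{\xi n^2/2}\le2^{\xi n^2}$.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}

Suppose that the theorem fails for some $\delta$. Its conclusion gets stronger as $\delta$ decreases, so we may assume that $\delta<1$. Call a valid colouring \emph{bad} if it admits no triple and partition satisfying~\ref{maini}--\ref{mainiii}. For each $m\in\mathbb N$, take a counterexample $G$ for $\eps=1/m$ and $n_0=\max\{m,n_1(1/m)\}$. As $m\to\infty$, the order $n$ of $G$ tends to infinity, and $G$ has at least $2^{Qn^2/2-o(n^2)}$ bad colourings.

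By Lemma~\ref{cover}, some box $\Pi$ with $o(n^2)$ frozen edges contains at least $2^{Qn^2/2-o(n^2)}$ bad colourings. Let $\phi$ be its pattern, and let $\chi$ be a uniformly random element of $\Pi$. Comparing with~\eqref{boxsize}, we see that $q(\phi,\bu)\to Q$ and
\begin{equation}\label{oftenbad}
\mathbb P(\chi\text{ is bad})\ge2^{-o(n^2)} .
\end{equation}
Pass to the subsequence given by Lemma~\ref{stab}, with its triple $(r^*,\phi^*,\ba^*)$ and partitions $Y_1\cup\ldots\cup Y_{r^*}$. Then~\ref{maini} holds, and $|Y_i|=\Omega(n)$ for each $i$ because $\ba^*$ is fixed. We show that, for large $m$, Part~\ref{mainii} fails with probability $2^{-\Omega(n^2)}$ and Part~\ref{mainiii} never fails. This will contradict~\eqref{oftenbad}.

\medskip
\noindent\emph{Part~\ref{mainii}.}
Let $i\ne j$, $c\in\phi^*(ij)$ and $d:=|\phi^*(ij)|^{-1}$. Take $A\subseteq Y_i$ and $B\subseteq Y_j$ with $|A|\ge\delta|Y_i|$ and $|B|\ge\delta|Y_j|$, so that $|A||B|=\Omega(n^2)$. By Lemma~\ref{stab}\ref{stabi}, all but $o(n^2)$ pairs between $Y_i$ and $Y_j$ are edges of $G$ that receive colour $c$ with probability exactly $d$. So the expected density of colour $c$ between $A$ and $B$ is $d+o(1)$, uniformly in $A$ and $B$. The edges are coloured independently, so by Lemma~\ref{hoeff} this density differs from $d$ by more than $\delta/3$ with probability $2^{-\Omega(n^2)}$.

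There are at most $s4^n$ choices of $(c,A,B)$. Hence, with probability $1-2^{-\Omega(n^2)}$, all these densities are within $\delta/3$ of their targets, including those with $(A,B)=(Y_i,Y_j)$. This gives the required regularity. Summing over $c\in\phi^*(ij)$ gives the bound on $e_G(Y_i,Y_j)$.

\medskip
\noindent\emph{Part~\ref{mainiii}.}
Suppose that $m$ is large and $G$ has more than $\delta n^2$ inner edges. Only $o(n^2)$ of them are frozen, so the second alternative of Lemma~\ref{stab}\ref{stabiii} holds. In particular, $\bk$ does not have the strong extension property. By Lemma~\ref{stab}\ref{stabii}, all but $o(n^2)$ inner edges $e$ have $\phi(e)=\{1\}$, and hence $\chi(e)=1$.

It remains to bound $\ell_1+\ldots+\ell_{r^*}$. The $K_{k_1}$-free graph $H:=\phi^{-1}(1)$ contains all but $o(n^2)$ inner edges of $G$. Since $(\phi^*)^{-1}(1)$ is complete, Lemma~\ref{stab}\ref{stabi} shows that $H$ also contains all but $o(n^2)$ crossing pairs. For each $i$, take a maximal family of vertex-disjoint copies of $K_{\ell_i}$ in $H[Y_i]$, and let $Z_i$ be the set of vertices that it covers. If $\ell_i=1$, then $Z_i=Y_i$. Otherwise $G[Y_i]$ becomes $K_{\ell_i}$-free when we delete the edges outside $H$ and the edges meeting $Z_i$, and therefore
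\[
\delta|Y_i|^2\le o(n^2)+|Z_i||Y_i| .
\]
In both cases $|Z_i|\ge\delta|Y_i|/2$. In particular the family is non-empty, so $\ell_i<k_1$.

Now pick one clique from each family, uniformly and independently. A given pair between $Y_i$ and $Y_j$ has both ends picked with probability at most $\ell_i\ell_j/(|Z_i||Z_j|)=O(n^{-2})$. So the expected number of non-edges of $H$ among the picked vertices is $o(1)$, and some choice gives a clique of order $\ell_1+\ldots+\ell_{r^*}$ in $H$. This sum is therefore at most $k_1-1$, which completes the proof.\qed

\section{Concluding remarks}\label{secconc}

The extension property is used only once, to obtain the sets $X_i$ in the proof of Lemma~\ref{stab}. The argument up to that point applies to every $\bk$. It shows that any sequence of almost optimal patterns has a subsequence whose terms extend one basic optimal solution, with all but $o(n)$ vertices having attachment exactly $Q$. This may be a useful starting point for sequences such as $(3,3,3,3,3)$, which lack the extension property~\cite{ps}.

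Like the proof in~\cite{ps}, ours uses compactness and gives no explicit dependence of $\eps$ on $\delta$. The losses in Lemma~\ref{core} are linear, however, and it would be interesting to find the best dependence in Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{abks} N.~Alon, J.~Balogh, P.~Keevash and B.~Sudakov, The number of edge colorings with no monochromatic cliques, \emph{J. London Math. Soc.} 70 (2004), 273--288.

\bibitem{bn} B.~Bollob\'as and V.~Nikiforov, The sum of degrees in cliques, \emph{Electron. J. Combin.} 12 (2005), N21.

\bibitem{botler} F.~Botler, J.~Corsten, A.~Dankovics, N.~Frankl, H.~H\`an, A.~Jim\'enez and J.~Skokan, Maximum number of triangle-free edge colourings with five and six colours, \emph{Acta Math. Univ. Comenian.} 88 (2019), 495--499.

\bibitem{ER} P.~Erd\H{o}s, Some new applications of probability methods to combinatorial analysis and graph theory, \emph{Congr. Numer.} 10 (1974), 39--51.

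\bibitem{efr} P.~Erd\H{o}s, P.~Frankl and V.~R\"odl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, \emph{Graphs Combin.} 2 (1986), 113--121.

\bibitem{fou} V.~Falgas-Ravry, K.~O'Connell and A.~Uzzell, Multicolour containers, extremal entropy and counting, arXiv:1801.05195.

\bibitem{fm} Z.~F\"uredi and Z.~Maleki, The minimum number of triangular edges and a symmetrization method for multiple graphs, arXiv:1411.0771.

\bibitem{gpps} P.~Gupta, Y.~Pehova, E.~Powierski and K.~Staden, A framework for the generalised Erd\H{o}s--Rothschild problem and a resolution of the dichromatic triangle case, arXiv:2502.12291.

\bibitem{hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{ks} P.~Keevash and B.~Sudakov, On a hypergraph Tur\'an problem of Frankl, \emph{Combinatorica} 25 (2005), 673--706.

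\bibitem{komsim} J.~Koml\'os and M.~Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, J\'anos Bolyai Math. Soc., 1996, 295--352.

\bibitem{lpss} H.~Liu, O.~Pikhurko, M.~Sharifzadeh and K.~Staden, Stability from graph symmetrisation arguments with applications to inducibility, arXiv:2012.10731.

\bibitem{lmr} X.~Liu, D.~Mubayi and C.~Reiher, A unified approach to hypergraph stability, arXiv:2104.00167.

\bibitem{ms} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{ps} O.~Pikhurko and K.~Staden, Stability for the Erd\H{o}s--Rothschild problem, \emph{Forum Math. Sigma} 11 (2023), e23.

\bibitem{psexact} O.~Pikhurko and K.~Staden, Exact solutions to the Erd\H{o}s--Rothschild problem, \emph{Forum Math. Sigma} 12 (2024), e8.

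\bibitem{psy} O.~Pikhurko, K.~Staden and Z.~B.~Yilma, The Erd\H{o}s--Rothschild problem on edge-colourings with forbidden monochromatic cliques, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 341--356.

\bibitem{PY} O.~Pikhurko and Z.~B.~Yilma, The maximum number of $K_3$-free and $K_4$-free edge 4-colorings, \emph{J. London Math. Soc.} 85 (2012), 593--615.

\bibitem{reg} E.~Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, Paris, 1978, 399--401.

\bibitem{yuster} R.~Yuster, The number of edge colorings with no monochromatic triangle, \emph{J. Graph Theory} 21 (1996), 441--452.

\bibitem{zykov} A.~A.~Zykov, On some properties of linear complexes, \emph{Mat. Sbornik N.S.} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
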